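\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reconstructing words using non-adaptive queries on subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Richomme and M.~Rosenfeld showed that a word of length $n$ over $k$ letters can be reconstructed from the numbers of occurrences of $O(k^2\sqrt{n\log n})$ adaptively chosen subwords.
We prove that $O(k^2\log n)$ subwords, all fixed in advance, determine every word of length at most $n$.
For a fixed set of subwords, this is optimal up to an absolute constant for all $k,n\ge2$.
It remains optimal when the exact length is known and $k\ge3$, whereas $O(\log n/\log\log n)$ subwords suffice for binary words of known length.
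We also show that $O(k^2n/\ell)$ subwords of length at most $\ell$ suffice when $C\sqrt n\le\ell\le n/(\ln n)^{13}$, which is optimal up to a factor $O(\log(n/\ell))$.
\end{abstract}

\section{Introduction}

When an object has to be recovered from measurements, one wants the measurements to be few, to be simple and, if possible, to be the same for all objects.
Here the object is a word $w$, and a measurement is the number $\binom wu$ of occurrences of a word $u$ as a \textit{subword} of $w$, that is, the number of increasing sequences of positions of $w$ that spell $u$.
P.~Fleischmann, M.~Lejeune, F.~Manea, D.~Nowotka and M.~Rigo \cite{FLMNR} asked how many queries ``What is $\binom wu$?'' are needed when each query may depend on the earlier answers. They showed that $\lfloor n/2\rfloor+1$ queries suffice for binary words of length $n$.
G.~Richomme and M.~Rosenfeld \cite{RR} obtained the bound $O(k^2\sqrt{n\log n})$ over $k$ letters, which is the best published bound that we know of.
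They also proved that $O(\log n)$ queries suffice on average for a random binary word, and they suggested that the same might hold in the worst case.

We prove this worst-case bound, and we prove it without adaptivity.
Say that a set $S$ of words \textit{separates} a family of words if, for any two distinct members $w,w'$ of the family, some $u\in S$ satisfies $\binom wu\ne\binom{w'}u$.
Our main result (Corollary~\ref{C_k} and Theorem~\ref{T_lower}) is that the smallest set separating the words of length at most $n$ over $k$ letters has size
\[
\Theta(k^2\log n),
\]
with absolute implied constants, for all $k,n\ge2$.
For $k\ge3$, the order is the same for the words of length exactly $n$.
The binary alphabet is an exception: there, knowing the length brings the size down to $O(\log n/\log\log n)$ (Theorem~\ref{T_known}).

An older problem, due to L.~O.~Kalashnik \cite{Kal}, concerns the length of the queries instead of their number: for which $\ell$ does the set of \textit{all} words of length $\ell$ separate the words of length $n$?
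A.~D.~Scott \cite{Scott} proved that some $\ell=O(\sqrt{n\log n})$ works, and I.~Krasikov and Y.~Roditty \cite{KR} obtained $O(\sqrt n)$.
M.~Dud\'ik and L.~J.~Schulman \cite{DS} gave the lower bound $\exp(\Omega(\sqrt{\log n}))$. See \cite{Angal} for a recent account.
As observed in \cite{RR}, the strategy given there may use queries of length about $n/2$.
In Section~\ref{S_short} we control both parameters at once: for $C\sqrt n\le\ell\le n/(\ln n)^{13}$, we give an explicit separating set of $O(k^2n/\ell)$ words of length at most $\ell$.
This is optimal up to a factor $O(\log(n/\ell))$.
If moreover $\ell\ge C\sqrt{n\ln n}$, only the $\ell$ leading bits of each answer are needed, and for answers truncated in this way the bound is optimal up to a constant.
The lower bounds are proved in Section~\ref{S_lower}.

Several ingredients come from earlier work.
Our queries have the form $01^a$, up to renaming the letters and taking mirror images, as in \cite{FLMNR}.
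The observation that one query determines many short blocks of $0$, so that long blocks are the obstacle, is the basis of \cite{RR}.
Isolating the first difference between two words by a polynomial with a sharp peak is the method of P.~Borwein, T.~Erd\'elyi and G.~K\'os \cite{BEK}, on which \cite{KR} rests.
The new point is that long blocks never have to be located.
If they hide the first difference from the queries $01^a$, then the letter $1$ is so rare just after this difference that the queries $10^a$ detect it.

We write $|w|_\alpha$ for the number of occurrences of the letter $\alpha$ in $w$, and $\#S$ for the cardinality of $S$.
All implied constants are absolute.
We use two classical facts about a real polynomial $P$ of degree at most $r$ with $|P|\le1$ on $[0,L]$ (see \cite[Chap.~5]{BE}).
Markov's inequality states that $|P'|\le2r^2/L$ on $[0,L]$.
Chebyshev's inequality implies that $|P(x)|\le|4x/L-2|^r$ for real $x\notin[0,L]$.

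\section{Non-adaptive queries}\label{S_main}

In this section the length of the queries is not restricted. We prove the following two results.

\begin{theorem}\label{T_main}
For every $n\ge2$, the binary words of length at most $n$ are separated by a set of $O(\log n)$ words, each of the form $01^a$ or $10^a$.
\end{theorem}

\begin{theorem}\label{T_known}
The binary words of length exactly $n$ are separated by a set of $O(\log n/\log\log n)$ words, as $n\to\infty$.
\end{theorem}

For a set $A$ of nonnegative integers with $0\in A$, let $S_A=\{01^a,10^a:a\in A\}$.
Two words that $S_A$ does not separate have the same number $m$ of $1$s and the same number $\bar m$ of $0$s. Write them as
\[
w=0^{s_0}10^{s_1}\cdots10^{s_m},\qquad w'=0^{s'_0}10^{s'_1}\cdots10^{s'_m},
\]
and let $d_i=s_i-s'_i$. Choosing first the position of the $0$ in an occurrence of $01^a$ gives
\begin{equation}\label{E_diff}
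\binom w{01^a}-\binom{w'}{01^a}=\sum_{i=0}^md_i\binom{m-i}a.
\end{equation}
A $0$ in a common prefix of $w$ and $w'$ is followed by equally many $1$s in both words.
Hence deleting a common prefix does not change this difference, and the same holds for $10^a$.

Call $(w,w')$ an \textit{$A$-pair} if $w$ and $w'$ begin with different letters and are not separated by $S_A$.
By the previous remark, $S_A$ separates the words of length at most $n$ as soon as there is no $A$-pair of length at most $n$.
In an $A$-pair we have $m,\bar m\ge1$ and $d_0\ne0$.

For integers $0\le a,i\le m$, let
\[
\varphi_a(i)=\binom{m-i}a\Big/\binom ma=\prod_{0\le r<i}\frac{m-a-r}{m-r}=\prod_{0\le r<a}\Bigl(1-\frac i{m-r}\Bigr).
\]
Then $\varphi_a(0)=1$ and $\varphi_0(i)=1$, and the last product shows that
\begin{equation}\label{E_decay}
0\le\varphi_a(i)\le e^{-(a-b)i/m}\varphi_b(i)\qquad(0\le b\le a\le m).
\end{equation}
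Let $\mu$ be the largest power of $2$ not exceeding $m$. For integers $t\ge0$, put
\[
b_t=\lfloor\mu/2^t\rfloor,\qquad F_t=\sum_is_i\varphi_{b_t}(i).
\]
The sequence $(F_t)$ is nondecreasing and bounded by $\bar m$.
If $(w,w')$ is an $A$-pair and $b_t\in A$, then $F_t$ takes the same value for $w$ and $w'$. In that case $F_t\ge1$, since one of the two words begins with $0$.
A bar denotes the same quantity after exchanging the two letters. Thus $\bar d_i$ is a difference of lengths of $1$-blocks, and $\bar F_t\le m$.

The number $F_2$ measures how many $0$s occur before the first few $1$s.
The proof shows that $F_2$ must be large (Lemma~\ref{L_heavy}), that this makes the beginning of $\bar d$ sparse (Lemma~\ref{L_sync}), and that well-chosen exponents detect sequences with a sparse beginning (Lemmas~\ref{L_small} and~\ref{L_large}).
We start with two lemmas that turn consecutive exponents into a rapidly decreasing weight.

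\begin{lemma}\label{L_mult}
Let $0\le a\le m$ and let $Q$ be a polynomial of degree at most $K$. There are reals $\gamma_0,\dots,\gamma_K$ such that, for $0\le i\le m$,
\[
\binom{m-i}aQ(i)=\sum_{r=0}^K\gamma_r\binom{m-i}{a+r},
\qquad\text{and}\qquad
|\gamma_r|\le2^r\binom{a+r}r\max_{[-K,m]}|Q|.
\]
In particular, if $a,\dots,a+K\in A$, then an $A$-pair satisfies $\sum_id_i\varphi_a(i)Q(i)=0$.
\end{lemma}

\begin{proof}
Newton's formula gives $Q(m-a-y)=\sum_{r\le K}c_r\binom yr$, where $c_r$ is an $r$-th finite difference, so that $|c_r|\le2^r\max_{[-K,m]}|Q|$.
Take $y=m-a-i$ and use
$\binom{m-i}a\binom{m-i-a}r=\binom{a+r}r\binom{m-i}{a+r}$.
The last assertion follows from \eqref{E_diff}.
\end{proof}

\begin{lemma}\label{L_peak}
For every real $R\ge1$, there is a polynomial $P_R$ of degree at most $210R$ such that $P_R(0)=1$ and
\[
\max(0,1-14x)\le P_R(x)\le\exp(1+x/R-x^{1/3})\qquad(x\ge0).
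\]
Moreover, $|P_R(x)|\le(4|x|+2)^{\deg P_R}$ for all real $x$.
\end{lemma}

The construction uses Chebyshev polynomials and is given in Appendix~\ref{A_peak}.

\begin{lemma}\label{L_heavy}
Let $(w,w')$ be an $A$-pair and let $H\ge1$. If $A$ contains $b_2$ and all the integers of the interval
\[
I(\mu,H)=\bigl[\mu,\ \mu+840(2+\ln(2H))^3\bigr],
\]
then $F_2>H$.
\end{lemma}

\begin{proof}
Let $\theta=(2+\ln(2H))^3$ and $Q(x)=P_{4\theta}(\theta x)$.
Then $\deg Q\le840\theta$, and $0\le Q(i)\le e^{i/4}/(2eH)$ for $i\ge1$.
Since $\mu-b_2\ge m/4$, Lemma~\ref{L_mult} and \eqref{E_decay} give
\[
1\le|d_0|\le\sum_{i\ge1}|d_i|\varphi_\mu(i)Q(i)\le\frac1{2eH}\sum_i(s_i+s'_i)\varphi_{b_2}(i)=\frac{F_2}{eH}.\qedhere
\]
\end{proof}

The next lemma links the two letters.

\begin{lemma}\label{L_sync}
Let $(w,w')$ be an $A$-pair. If $b_t,b_{t+1}\in A$, then
\[
\sum_{i<F_t/2}|\bar d_i|\le2^{t+3}\ln(2F_{t+1}).
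\]
\end{lemma}

\begin{proof}
Let $J=2^{t+2}\ln(2F_{t+1})$.
If $b_t\ge1$, then $b_t-b_{t+1}\ge m/2^{t+2}$, and \eqref{E_decay} gives
\[
\sum_{i\ge J}s_i\varphi_{b_t}(i)\le e^{-J/2^{t+2}}F_{t+1}=\frac12\le\frac{F_t}2.
\]
If $b_t=0$, then $m<2^{t+1}<J$ and this sum is empty.
In both cases $\sum_{i<J}s_i\ge F_t/2$, so the $\lceil F_t/2\rceil$-th $0$ of $w$ is preceded by fewer than $J$ letters $1$.
In other words, the $1$-blocks of $w$ of index less than $F_t/2$ have total length less than $J$.
The same holds for $w'$, which has the same values of $F_t$ and $F_{t+1}$. Adding the two bounds proves the lemma.
\end{proof}

We now turn to sparse sequences. For an integer sequence $(d_i)_{0\le i<D}$ and an integer $m\ge D$, define the real polynomial
\[
h_m(x)=\sum_{i<D}d_i\prod_{0\le r<i}\frac{x-r}{m-r},
\qquad\text{so that}\qquad
h_m(m-a)=\sum_{i<D}d_i\varphi_a(i).
\]
The following estimate is an elementary analogue of the Tur\'an--Nazarov inequality \cite{Naz}. What matters is that the exponent depends on the number of terms and not on the degree.

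\begin{lemma}\label{L_level}
Suppose that $d_0\ne0$ and that at most $N$ of the $d_i$ are nonzero.
For $0<\delta<1$, the set $\{x\in[0,m]:|h_m(x)|\le\delta\}$ is a union of at most $D$ intervals, each of length at most $\max(2N,\,5D^2m\delta^{1/N})$.
\end{lemma}

\begin{proof}
The real line splits into at most $D$ intervals on which $h_m$ is monotone, and this bounds the number of intervals.

Let $\Theta f(x)=x(f(x)-f(x-1))$.
This operator multiplies $x(x-1)\cdots(x-i+1)$ by $i$.
Hence, if we apply to $h_m$ the operators $1-\Theta/r$ for all $r\ge1$ with $d_r\ne0$, we obtain the constant $d_0$. There are fewer than $N$ steps, and the degree never increases.

Suppose that $|h_m|\le\delta$ on $[y,y+L]\subseteq[0,m]$, with $L>2N$.
Let $f$ have degree less than $D$ and satisfy $|f|\le B$ on $[y+q,y+L]$, where $0\le q<N$.
By Markov's inequality, $|f'|\le4D^2B/L$ on this interval. So, on $[y+q+1,y+L]$,
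\[
|f-\Theta f/r|\le B(1+4D^2m/L)\le B\cdot5D^2m/L.
\]
By induction, $1\le|d_0|\le\delta(5D^2m/L)^N$, which is the claimed bound on $L$.
\end{proof}

When the number of terms is very small, two exponents per dyadic interval are enough.

\begin{lemma}\label{L_small}
There is a constant $N_0$ such that, for every power of two $\mu\ge2$, there are integers $a_1,a_2\in[\mu/2,\mu)$ with the following property.
Let $m,N$ be integers with $\mu\le m<2\mu$ and $N_0\le N\le(\ln m)^{1/4}$, and let $D=N^4$.
Then every integer sequence $(d_i)_{i<D}$ with $d_0\ne0$ and $\sum|d_i|\le N$ satisfies $|h_m(m-a)|>e^{-N^3}$ for some $a\in\{a_1,a_2\}$.
\end{lemma}

\begin{proof}
Choose $a_1,a_2$ independently and uniformly, and let $M=2\mu$.
Fix $N\ge N_0$ with $e^{N^4}\le M$, and fix a sequence $d$.
We bound the probability that the property fails for this $N$, this $d$ and some $m$. To avoid a union bound over $m$, we consider the ratio $a_2/a_1$.

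For $0\le x\le m$ and $r<D\le m/2$, the number $(x-r)/(m-r)$ lies in $[-1,1]$ and differs from $x/m$ by at most $2r/m$. Therefore
\[
\Bigl|h_m(x)-\sum_{i<D}d_i(x/m)^i\Bigr|\le ND^2/m,
\]
and likewise with $M$ in place of $m$.
If the property fails for $m$, then $m\ge e^{N^4}$. So for large $N_0$ the two numbers $y_j=Ma_j/m\in[M/4,M]$ satisfy
\[
|h_M(M-y_j)|\le e^{-N^3}+2ND^2/m\le2e^{-N^3}.
\]
By Lemma~\ref{L_level}, they lie in a union of at most $D$ subintervals of $[M/4,M]$, each of length at most $\beta M$, where $\beta=10D^2e^{-N^2}$.
These intervals do not depend on $m$.
Thus $\ln a_2-\ln a_1=\ln y_2-\ln y_1$ lies in a fixed union of at most $D^2$ intervals of length at most $8\beta$.

Given $a_1$, each of these intervals allows at most $8\beta\mu+1$ values of $a_2$.
The probability is therefore at most $D^2(16\beta+2/\mu)\le17D^2\beta$.
There are at most $(2D+1)^N$ sequences $d$, so the total probability of failure is at most
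\[
\sum_{N\ge N_0}170N^{16}(2N^4+1)^Ne^{-N^2}.
\]
This is less than $1$ when $N_0$ is large.
\end{proof}

We also have to handle up to $\ln m\cdot\ln\ln m$ terms. There are too many such sequences for the exponents of one dyadic interval, so we use many intervals together.
The parameter $g$ below equals $1$ in the proof of Theorem~\ref{T_main}.

\begin{lemma}\label{L_large}
There is a constant $m_0$ such that, for every integer $g\ge1$, there is a set $B_g$ of positive integers with the following two properties.
\begin{enumerate}
\item For every $n\ge1$, $B_g$ has at most $324(1+(\log_2n)/g)$ elements in $[1,n]$.
\item Let $m\ge m_0$ and $\lambda=\ln m$, and suppose that $\ln\lambda\ge g$. If an integer sequence $(d_i)_{0\le i\le m}$ satisfies
\[
d_0\ne0,\qquad\sum_i|d_i|\le2e^{\lambda^4},\qquad\sum_{i<\exp(\lambda^{1/13})}|d_i|\le\frac{\lambda\ln\lambda}g,
\]
then $\sum_id_i\varphi_a(i)\ne0$ for some $a\in B_g$ with $a\le m$.
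\end{enumerate}
\end{lemma}

\begin{proof}
For each multiple $j\ge0$ of $g$, put in $B_g$ the values of $324$ independent uniform integers of $[2^j,2^{j+1})$. The first property is clear.

Let $m\ge m_0$ with $\ln\lambda\ge g$, and let $D$ be an integer with $\lambda^{10}\le D\le\exp(\lambda^{1/13})$.
Call an integer sequence $(d_i)_{i<D}$ \textit{light} if $d_0\ne0$, $\sum|d_i|\le\lambda^2$ and
\[
\sum_{i<D}|d_i|\ln(i+2)\le E,\qquad\text{where }E=\frac{40\lambda\ln D}g.
\]
We claim that, with positive probability, for all such $m$ and $D$ and every light sequence, there is $a\in B_g$ with
\begin{equation}\label{E_good}
m/\sqrt D\le a\le m\qquad\text{and}\qquad|h_m(m-a)|>e^{-\lambda^3}.
\end{equation}

Fix $m$, $D$ and a light sequence.
By Lemma~\ref{L_level} with $N=\lfloor\lambda^2\rfloor$, the second condition of \eqref{E_good} fails for at most $6D^3$ integers $a\in[0,m]$.
So a sample from an interval $[2^j,2^{j+1})\subseteq[m/\sqrt D,m]$ fails with probability at most $6D^{7/2}/m\le m^{-1/2}$.
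Since $\ln D\ge10g$, the number of such intervals with $g\mid j$ is at least
\[
\frac{\frac12\log_2D-1}g-1\ge\frac{\ln D}{2g}.
\]
Hence all the samples fail with probability at most $\exp(-81\lambda(\ln D)/g)$.

The number of light sequences is at most
\[
e^{2E}\sum_{d\in\mathbb Z^D}\prod_{i<D}(i+2)^{-2|d_i|}\le e^{2E}\prod_{r\ge2}\frac{1+r^{-2}}{1-r^{-2}}\le4e^{2E}.
\]
So, for given $m$ and $D$, the probability of failure is at most $4\exp(-\lambda(\ln D)/g)\le4m^{-10}$.
The sum over $D\le m$ and $m\ge m_0$ is less than $1$, which proves the claim. Fix such a set $B_g$.

Now let $d$ be as in the second property. We show that some truncation of $d$ is light.
Let $\mathcal D$ be the set of integers of the form $2^{2^q}$, $q\in\mathbb N$, in $[\lambda^{10},\exp(\lambda^{1/13})]$.
Since $13\ln2<10$, we have $\#\mathcal D\ge(\ln\lambda)/10$ when $m_0$ is large.
For each $i$, the sum of $\ln(i+2)/\ln D$ over the $D\in\mathcal D$ with $D>i$ is at most $4$, because its first term is at most $2$ and each term is half the previous one. Therefore
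\[
\sum_{D\in\mathcal D}\frac1{\ln D}\sum_{i<D}|d_i|\ln(i+2)\le\frac{4\lambda\ln\lambda}g.
\]
It follows that $(d_i)_{i<D}$ is light for some $D\in\mathcal D$.
For the exponent $a$ given by \eqref{E_good}, the remaining terms satisfy, by \eqref{E_decay},
\[
\sum_{i\ge D}|d_i|\varphi_a(i)\le2e^{\lambda^4-\sqrt D}\le2e^{\lambda^4-\lambda^5}<e^{-\lambda^3}.
\]
Hence the full sum is nonzero.
\end{proof}

We can now combine these lemmas.

\begin{proof}[Proof of Theorem~\ref{T_main}]
Let $H$ be a sufficiently large absolute constant. Let $A$ consist of $0$, of $B_1\cap[1,n]$ and, for each power of two $\mu\le n$, of:
\begin{itemize}
\item the integers of $I(\mu,H)$;
\item the integers of $I(\mu,2\mu)$, if $\ln\mu\le(\ln n)^{1/4}$;
\item the two integers of Lemma~\ref{L_small}, if $\mu\ge2$.
\end{itemize}
The second item contributes $O((\log n)^{1/4})$ intervals of length $O((\log n)^{3/4})$. So $\#A=O(\log n)$.
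Suppose that there is an $A$-pair of length at most $n$.
Exchanging the letters if necessary, we assume that $F_2\le\bar F_2$. Let $\lambda=\ln m$.

\textbf{Phase 1}. We show that $\bar F_2$ and $m$ are large.
Lemma~\ref{L_heavy} gives $H<F_2\le\bar F_2\le m$.
If we had $\lambda\le(\ln n)^{1/4}$, the same lemma would give $F_2>2\mu>m$, which is impossible. Hence $n\le e^{\lambda^4}$.

\textbf{Phase 2}. We find a sparse beginning of $d$.
Let $t\ge2$ be the least integer such that $\ln\bar F_{t+1}\le(\ln\bar F_t)^2$. It exists because $\bar F_2>H$ and the sequence $(\bar F_t)$ is bounded.
Put $G=\bar F_t$, so that $H<G\le m$.
At each earlier step the value of $\ln\ln\bar F$ at least doubles, so
\[
\ln\ln G\ge2^{t-2}\ln\ln H\ge2^{t+4}.
\]
The set $A$ contains $0$ and all powers of two up to $n$. So Lemma~\ref{L_sync} applies with the letters exchanged, and gives
\begin{equation}\label{E_sparse}
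\sum_{i<G/2}|d_i|\le(\ln\ln G)\ln\bar F_{t+1}\le\min\bigl((\ln G)^3,\ \lambda\ln\lambda\bigr).
\end{equation}

\textbf{Phase 3}. We find a separating query. Let $N=\lceil(\ln G)^3\rceil$.

Suppose first that $N\le\lambda^{1/4}$.
As $G>H$, we have $N\ge N_0$ and $D=N^4\le G/2$.
By \eqref{E_sparse} and Lemma~\ref{L_small}, some $a\in A\cap[\mu/2,\mu)$ satisfies $|\sum_{i<D}d_i\varphi_a(i)|>e^{-N^3}$.
Since $a-b_2\ge m/8$ and $F_2\le G\le e^N$, inequality \eqref{E_decay} gives
\[
\sum_{i\ge D}|d_i|\varphi_a(i)\le2F_2e^{-D/8}\le2e^{N-N^4/8}<e^{-N^3}.
\]
So $01^a$ separates the pair, a contradiction.

Suppose now that $N>\lambda^{1/4}$.
As $m>H$, this implies $G/2\ge\exp(\lambda^{1/13})$.
We also have $\sum|d_i|\le2n\le2e^{\lambda^4}$ by Phase~1.
By \eqref{E_sparse}, Lemma~\ref{L_large} applies with $g=1$. It gives $a\in A$ such that $01^a$ separates the pair, again a contradiction.
\end{proof}

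When the length is known, so is the order of magnitude of the larger letter count. Lemma~\ref{L_heavy} is then needed at only a few scales, and we can take $H$ much larger.

\begin{proof}[Proof of Theorem~\ref{T_known}]
Let $n$ be large, $H=2\exp((\ln n)^{1/4})$ and $g=\lfloor(\ln\ln n)/256\rfloor$.
Let $A$ consist of $0$, of $B_g\cap[1,n]$ and of the integers of $I(\mu,H)$ for the powers of two $\mu\in[n/64,n]$.
Then $\#A=O(\log n/\log\log n)$. We use the words of $S_A$ and their mirror images.

Suppose that two distinct words of length $n$ are not separated. We may assume that at least half of their letters are $1$s.
Their longest common prefix and longest common suffix do not overlap, so one of the two contains at most half of the $1$s.
Reversing both words if necessary and deleting the longest common prefix, we obtain an $A$-pair with $m\ge n/4$.

Here $\mu>n/8$, so $b_2,b_3\in A$, and Lemma~\ref{L_heavy} gives $H<F_2\le F_3\le\bar m$.
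Let $\lambda=\ln\bar m$. Then $(\ln n)^{1/4}\le\lambda\le\ln n$. It follows that
\[
\ln\lambda\ge64g,\qquad \sum_i|\bar d_i|\le2n\le2e^{\lambda^4},\qquad F_2/2\ge\exp(\lambda^{1/13}).
\]
By Lemma~\ref{L_sync} with $t=2$,
\[
\sum_{i<F_2/2}|\bar d_i|\le32\ln(2\bar m)\le64\lambda\le\frac{\lambda\ln\lambda}g.
\]
Lemma~\ref{L_large}, applied to $\bar m$ and $\bar d$, gives $a\in A$ such that $10^a$ separates the pair. This is a contradiction.
\end{proof}

For larger alphabets we use the same reduction as \cite{RR}.
If $u$ is a word over two letters, then $\binom wu$ is unchanged when all other letters are erased from $w$.
The $\binom k2$ binary words obtained in this way give the relative order of any two occurrences of letters in $w$, so they determine $w$.

\begin{corollary}\label{C_k}
For all $k,n\ge2$, the words of length at most $n$ over $k$ letters are separated by a set of $O(k^2\log n)$ words.
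\end{corollary}

No bound on the length has to be known beforehand.
List the $k$ letters, followed by the sets of Corollary~\ref{C_k} for the lengths $2^{2^i}$, $i=0,1,2,\dots$.
This is a single infinite list of queries, and every word of length $n\ge2$ is determined by its first $O(k^2\log n)$ answers.

\section{Short queries}\label{S_short}

In this section the queries have length at most $\ell$.
We also consider answers \textit{truncated to $\ell$ bits}, which means that all binary digits after the $\ell$ leading ones are replaced by $0$.

\begin{theorem}\label{T_short}
There is a constant $C$ such that, whenever $k\ge2$ and $C\sqrt n\le\ell\le n$, the words of length at most $n$ over $k$ letters are separated by an explicit set of
\[
O\bigl(k^2(n/\ell+(\log n)^{13})\bigr)
\]
words of length at most $\ell$.
If $\ell\ge C\sqrt{n\ln n}$, the answers truncated to $\ell$ bits already determine the word.
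\end{theorem}

The plan is that of Section~\ref{S_main}, with two changes.
The weights $\varphi_a$ now decrease slowly, so Lemma~\ref{L_peak} also takes over the role of the exponents $b_t$.
On the other hand, we have enough consecutive exponents to cancel the terms of a sparse sequence one by one, so no random choice is needed.

\begin{proof}
As above, it is enough to treat $k=2$.
We use constants $H_0,\theta_0,C\ge1$, each sufficiently large in terms of the previous ones. Note that $n\ge C^2$.
For each power of two $\mu\le n$, let
\[
a_\mu=\min\Bigl(\mu,\Bigl\lfloor\frac\ell{4\ln(en/\mu)}\Bigr\rfloor\Bigr)\ge1,
\qquad
K_\mu=\bigl\lceil420\,\theta_0\mu/a_\mu+10^6(\ln n)^{12}\bigr\rceil.
\]
Let $A$ consist of $0$ and of the integers of all the intervals $[a_\mu,a_\mu+K_\mu]$.
Since $\mu/a_\mu\le1+8\mu\ln(en/\mu)/\ell$ and $\sum_\mu\mu\ln(en/\mu)=O(n)$, we have $\#A=O(n/\ell+(\log n)^{13})$.
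Moreover $a_\mu\le\ell/4$ and $K_\mu\le\ell/2$, so the words of $S_A$ have length at most $\ell$.
If $\ell\ge C\sqrt{n\ln n}$, we also have $K_\mu\ln n\le\ell/100$.

Suppose that two distinct words of length at most $n$ give the same answers (exact or truncated, according to the case).
They have the same letter counts, because $n<2^\ell$.
Delete their longest common prefix, and use the notation of Section~\ref{S_main} for the remaining words $w,w'$.
Put $a=a_\mu$, $K=K_\mu$ and $R=m/a\ge1$, so that
\[
K\ge210\,\theta_0R+10^6(\ln n)^{12}.
\]
We claim that
\begin{equation}\label{E_robust}
\Bigl|\sum_id_i\varphi_a(i)Q(i)\Bigr|\le\frac14
\qquad\text{if }\deg Q\le K\text{ and }\max_{[-n,n]}|Q|\le n^{2K}.
\end{equation}
With exact answers, the sum is $0$ by Lemma~\ref{L_mult}.
With truncated answers, the difference \eqref{E_diff} for an exponent $a+r$ with $0\le r\le K$ has absolute value at most
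\[
2^{1-\ell}n\binom n{a+r}\le2^{1-\ell}n^{K+1}\binom na\le2^{1-\ell}n^{K+1}e^{\ell/4}\binom ma.
\]
Here we used $\binom na/\binom ma\le(en/\mu)^a\le e^{\ell/4}$.
In Lemma~\ref{L_mult} we have $|\gamma_r|\le(2n)^Kn^{2K}$. So the sum in \eqref{E_robust} is at most $n^{8K}2^{-\ell}e^{\ell/4}\le1/4$ in absolute value, and the claim follows.

For $0<\theta\le n/5$, let $Q_\theta(x)=P_{\max(1,\theta)R}(\theta x)$ and $\psi_\theta(i)=\varphi_a(i)Q_\theta(i)$.
By Lemma~\ref{L_peak} and \eqref{E_decay},
\[
\deg Q_\theta\le210\max(1,\theta)R,\qquad\psi_\theta(0)=1,\qquad0\le\psi_\theta(i)\le e^{1-(\theta i)^{1/3}}.
\]
Also $|Q_\theta|\le n^{2\deg Q_\theta}$ on $[-n,n]$.
All of this holds with the letters exchanged as well.

\textbf{Phase 1}. We dispose of two easy cases.
Suppose that $R\le(\ln n)^9$, and take $\theta=(3+\ln n)^3$.
Then $\deg Q_\theta\le K$ and $\sum_{i\ge1}|d_i|\psi_\theta(i)\le2e^{-2}<1/2$.
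As $|d_0|\ge1$, this contradicts \eqref{E_robust}. So $R>(\ln n)^9$, and likewise $\bar R>(\ln n)^9$.

Let $H$ be the maximum of $(s_0+\dots+s_i)e^{-i^{1/6}}$ over all $i$, over the two words and over the two kinds of blocks.
Then $|d_i|$ and $|\bar d_i|$ are at most $He^{i^{1/6}}$.
We choose $\theta_0$ so that
\[
H_0\sum_{i\ge1}\exp\bigl(1+i^{1/6}-(\theta_0i)^{1/3}\bigr)\le\frac12.
\]
If $H\le H_0$, then $Q_{\theta_0}$ contradicts \eqref{E_robust}. So $H>H_0$.

\textbf{Phase 2}. We find a sparse beginning.
By symmetry, assume that $H$ is attained by the $0$-blocks of $w$ at index $j$. Put
\[
M=s_0+\dots+s_j=He^{j^{1/6}},\qquad J=(\ln M)^6,\qquad N=\lceil10^5J^2\rceil.
\]
Then $H\le M\le n$ and $j\le J\le(\ln n)^6$.
Take $\theta=1/(28J)$.
For $i\le J$ we have $Q_\theta(i)\ge1/2$ and
\[
\varphi_a(i)=\prod_{0\le r<i}\Bigl(1-\frac a{m-r}\Bigr)\ge1-\frac{2i}R\ge\frac12.
\]
Hence $\sum_is_i\psi_\theta(i)\ge M/4$, and \eqref{E_robust} gives $\sum_is'_i\psi_\theta(i)\ge(M-1)/4$.

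For $i\ge N$ we have $(\theta i)^{1/3}\ge2i^{1/6}$. So, when $H_0$ is large,
\[
\sum_{i\ge N}s'_i\psi_\theta(i)\le H\sum_{i\ge N}e^{1-i^{1/6}}\le\frac M{16}.
\]
Since $\psi_\theta\le e$, it follows that $\sum_{i<N}s'_i\ge M/(8e)\ge M/22$.
Let $D=\lceil M/22\rceil$.
In both words, the $D$-th $0$ is preceded by fewer than $N$ letters $1$. Therefore $\sum_{i<D}|\bar d_i|\le2N$.

\textbf{Phase 3}. We cancel the sparse terms. Let
\[
Q(x)=\bar Q_1(x)\prod_{\substack{1\le r<D\\\bar d_r\ne0}}\Bigl(1-\frac xr\Bigr).
\]
Its degree is at most $210\bar R+2N\le\bar K$, and $|Q|\le n^{2\bar K}$ on $[-n,n]$.
For $i\ge D$, each factor of the product has absolute value at most $i$.
So \eqref{E_robust}, with the letters exchanged, gives
\[
1\le|\bar d_0|\le\frac14+\sum_{i\ge D}Hi^{2N}\exp(1+i^{1/6}-i^{1/3}).
\]
For $i\ge D$ we have $H\le M\le22i$ and $2N\le10^6(\ln(22i))^{12}$.
The sum is thus at most
\[
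\sum_{i\ge H_0/22}22i\exp\bigl(10^6(\ln(22i))^{13}+1+i^{1/6}-i^{1/3}\bigr).
\]
This is a tail of a fixed convergent series, so it is less than $1/2$ when $H_0$ is large. This contradiction ends the proof.
\end{proof}

\section{Lower bounds}\label{S_lower}

A single answer can carry a number of bits proportional to $n$, so counting the answers at one length gives little.
The logarithmic lower bound comes from the fact that a given query is efficient only for words of length comparable to its own.

\begin{theorem}\label{T_lower}
Let $k,n\ge2$ and let $S$ be a set of words over $k$ letters.
\begin{enumerate}
\item If $S$ separates the words of length at most $n$, then $\#S\ge\frac1{14}\binom k2\lfloor\log_2n\rfloor$.
For $k\ge3$, this holds even if $S$ only separates the words of length exactly $n$.
\item If $S$ separates the words of length $n$ and its members have length at most $\ell\le n$, then $\#S\ge\binom k2\frac n{2\ell\log_2(2en/\ell)}$.
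\item If the answers truncated to $\ell\ge\log_2(n+1)$ bits determine every word of length $n$, then $\#S\ge\binom k2\frac n{4\ell}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix two letters $\alpha,\beta$.
For $2\le N\le n$, let $V_N$ be the set of words made of $\lfloor N/2\rfloor$ letters $\alpha$ and $\lceil N/2\rceil$ letters $\beta$. Then $\#V_N\ge2^{N/2}$.
Let $S_{\alpha\beta}$ be the set of members of $S$ whose set of letters is exactly $\{\alpha,\beta\}$.
These sets are disjoint for distinct pairs of letters, and a query outside $S_{\alpha\beta}$ has a constant answer on $V_N$.

A query $u\in S_{\alpha\beta}$ takes at most $\binom N{|u|}+1\le(2eN/|u|)^{|u|}$ values on $V_N$ if $|u|\le N$, and one value otherwise.
So, if $S$ separates $V_N$, then
\begin{equation}\label{E_count}
\frac12\le\sum_{u\in S_{\alpha\beta},\ |u|\le N}f(|u|/N),\qquad\text{where }f(x)=x\log_2(2e/x).
\end{equation}
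The function $f$ is increasing on $(0,1]$. Taking $N=n$ proves item~2.

For item~1, sum \eqref{E_count} over the $\lfloor\log_2n\rfloor$ powers of two $N\in[2,n]$.
Each $u$ contributes at most
\[
\sum_{i\ge0}f(2^{-i})=2\log_2(2e)+2<7.
\]
Hence $\#S_{\alpha\beta}\ge\lfloor\log_2n\rfloor/14$.

If $k\ge3$ and the length is exactly $n$, fix a third letter $\gamma$ and use the words $\gamma^{n-N}v$ with $v\in V_N$.
The only queries with a nonconstant answer on these words have the form $\gamma^ju$, where the set of letters of $u$ is $\{\alpha,\beta\}$. The answer is then $\binom{n-N}j\binom vu$.
So the same count applies to these queries.
Such a query determines $\{\alpha,\beta\}$, as the letters of its last two blocks, and so it is counted for only one pair.

For item~3, a truncated answer takes at most $(n+1)2^\ell\le4^\ell$ values on $V_n$. Hence $2\ell\,\#S_{\alpha\beta}\ge n/2$.
\end{proof}

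\section{Conclusion}

The number of non-adaptive queries needed for the words of length at most $n$ over $k$ letters is $\Theta(k^2\log n)$.
For $k\ge3$, it has the same order when the length is known.
The binary case with known length is not settled here. Theorem~\ref{T_known} gives $O(\log n/\log\log n)$, and we could not decide whether a bounded number of non-adaptive queries suffices.

For queries of length at most $\ell$ with answers truncated to $\ell$ bits, the order is $\Theta(k^2n/\ell)$ when $C\sqrt{n\ln n}\le\ell\le n/(\ln n)^{13}$.
With exact answers, a factor of order $\log(n/\ell)$ remains between our bounds. Improving the upper bound in this range would require using more than the leading $O(\ell)$ bits of the answers.
We have not optimized the exponent $13$ or the constants, which are very large.
The sets of Section~\ref{S_main} are obtained by the probabilistic method, and we make no claim about the time needed to recover a word from the answers.

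Finally, Theorem~\ref{T_lower} does not apply to adaptive strategies.
On the words in which each letter occurs exactly once, every answer is $0$ or $1$, so an adaptive strategy needs at least $\log_2(k!)$ queries.
We do not know whether adaptivity allows a number of queries nearly linear in $k$ for words of arbitrary length.

\appendix
\section{Proof of Lemma~\ref{L_peak}}\label{A_peak}

We multiply Fej\'er kernels of different widths. This is a polynomial version of a classical product construction, see \cite{Ing}.

\begin{proof}[Proof of Lemma~\ref{L_peak}]
Let $L=(21R)^2$, and let $T_r$ be the Chebyshev polynomial of degree $r\ge1$. Then
\[
U_r(x)=\frac{1-T_r(1-2x/L)}{2r^2x/L}
\]
is a polynomial of degree $r-1$ with $U_r(0)=1$.
For $x=L\sin^2y$ it equals $\sin^2(ry)/(r^2\sin^2y)$. Hence
\[
0\le U_r(x)\le\min\bigl(1,L/(r^2x)\bigr)\qquad(0<x\le L).
\]
Put $r_q=\lceil\sqrt{eL}\,q^{-3/2}\rceil$ and $P_R=\prod_{q\ge1}U_{r_q}^2$.
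All but finitely many factors equal $1$. We have $P_R(0)=1$, $P_R\ge0$ on the real line, $P_R\le1$ on $[0,L]$, and
\[
\deg P_R\le2\sqrt{eL}\sum_{q\ge1}q^{-3/2}\le10\sqrt L=210R.
\]

Let $0<x\le L$.
For $q\le x^{1/3}$ we have $U_{r_q}(x)\le q^3/(ex)\le1/e$. Therefore $P_R(x)\le e^{1-x^{1/3}}$.
By Markov's inequality, $U_{r_q}(x)\ge1-2(r_q-1)^2x/L\ge1-2ex/q^3$.
As all factors lie in $[0,1]$,
\[
P_R(x)\ge1-4ex\sum_{q\ge1}q^{-3}\ge1-14x.
\]

Let $x>L$. The lower bound holds because $P_R\ge0$.
By Chebyshev's inequality, and since $\ln(4u)\le2\sqrt u$ for $u\ge1$,
\[
P_R(x)\le(4x/L)^{10\sqrt L}\le e^{20\sqrt x}.
\]
This is at most $e^{x/R-x^{1/3}}$, because $20\sqrt x+x^{1/3}\le21\sqrt x\le x/R$.

The last assertion of the lemma is clear on $[0,L]$. Outside this interval it follows from Chebyshev's inequality, since $L\ge1$.
\end{proof}

\end{document}
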